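\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\M}{\mathfrak M}
\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\mathfrak R}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}_g(\M)}
\newcommand{\Hs}{\mathrm H}
\newcommand{\LT}{\mathrm L^1}
\DeclareMathOperator{\dv}{div}

\title{Lowest eigenvalues of Schr\"odinger operators on compact manifolds: a short proof by penalization and localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the optimal bounds of Dolbeault, Esteban, Laptev and Loss for the lowest eigenvalue of a Schr\"odinger operator on a closed Riemannian manifold. It uses neither nonlinear flows nor concentration analysis, and it treats negative and positive potentials together.

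\medskip\noindent\textbf{Premi\`ere valeur propre d'op\'erateurs de Schr\"odinger sur les vari\'et\'es compactes : une preuve courte par p\'enalisation et localisation.}

\smallskip\noindent\textbf{R\'esum\'e.} Nous red\'emontrons les bornes optimales de Dolbeault, Esteban, Laptev et Loss sans flot non lin\'eaire ni analyse de concentration. Un m\^eme argument couvre les potentiels n\'egatifs et positifs.
\end{abstract}

\section{Known bounds on the Euclidean space and on manifolds}\label{S1}

The model for the estimates below is the pair of inequalities on $\R^d$
\begin{equation}\label{Keller}
|\lambda_1(-\Delta-V)|^{p-\frac d2}\le\LT_{p-\frac d2,d}\int V^p\,,\qquad
\lambda_1(-\Delta+W)^{-(p+\frac d2)}\le\LT_{-(p+\frac d2),d}\int W^{-p}\,,
\end{equation}
written with their best constants. Here $\lambda_1(\cdot)$ is the infimum of the Rayleigh quotient. The first one, for $V\ge0$ and $p>\max\{1,d/2\}$, goes back to \cite{K,LT}. For the second one, with $W>0$ and $p>0$, see \cite{DFLP}.

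Optimal analogues of \eqref{Keller} were obtained on the sphere in \cite{Sphere}, and on closed manifolds by Dolbeault, Esteban, Laptev and Loss in \cite{DELL}. We reprove the two main results of \cite{DELL}, which are Theorems~\ref{T1} and~\ref{T2} below. For small potentials, the bound is the one given by constant potentials, at least up to a threshold determined by a geometric quantity $\Lambda_\star$. In \cite{DELL} this is deduced from the rigidity and interpolation theorems of \cite{Flows}, which are based on a nonlinear diffusion flow. For large potentials, the bound is asymptotic to \eqref{Keller}. This is obtained in \cite{Sphere,DELL} by contradiction, through a blow-up analysis of minimizers. We replace both arguments.

For small potentials we test one Euler--Lagrange equation against one function. The computation involved, Lemma~\ref{L}, is a condensed form of that of \cite{Flows}, whose choice of exponents we keep; its origins are in \cite{GS,BV,LV}. The closest short argument that we know is that of Dupaigne, Gentil and Zugmeyer \cite{DGZ}. It assumes a pointwise positive lower bound on the Ricci curvature, and gets the positivity of minimizers from the strong maximum principle. That principle is not available for the sublinear equation associated with $W$. We add a small linear term to the functional instead. This term makes minimizers positive, and it also forces them to be constant at the threshold itself. That a decreasing perturbation has a favourable sign is seen in \cite[Theorem~1.1]{DGZ}, and regularized extremal problems are used in \cite{BGL}.

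For large potentials we use the IMS formula \cite{CFKS}. Partitions of unity are a classical route to almost sharp Sobolev inequalities \cite{H,CM}, and they replace concentration-compactness in \cite{FR}. In the range of exponents associated with $V$, they are combined with Minkowski's inequality in \cite[Proposition~2.3]{MS}. With the $L^2$ normalization used here, the same few lines cover $V$ and $W$ for all admissible $p$.

The only results taken for granted are textbook ones: the Sobolev and Rellich embeddings, elliptic regularity, and Bochner's formula.

\section{An integral identity and interpolation inequalities}\label{S2}

Let $(\M,g)$ be a smooth closed connected Riemannian manifold of dimension $d\ge1$. We write $\Delta$ for its Laplace--Beltrami operator, $\Ric$ for its Ricci tensor and $\lambda_1(\M)$ for the first positive eigenvalue of $-\Delta$. Functions are real valued, integrals are taken with respect to the Riemannian volume, and $\|u\|_q=(\int|u|^q)^{1/q}$ for all $q>0$. With $2^*=2d/(d-2)$ if $d\ge3$ and $2^*=\infty$ otherwise, fix $q\in(0,2)\cup(2,2^*)$ and set
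\[
\sigma=\mathrm{sign}(q-2)\,,\qquad p=\frac q{|q-2|}\,,\qquad r=\frac p{p-\sigma d/2}>0\,,\qquad\kappa=\vol^{1-2/q}\,.
\]
For $s=\max\{q,2\}$, the embedding $H^1(\M)\subset L^s(\M)$ is compact. Hence for every $\delta>0$,
\begin{equation}\label{Ehrling}
\|u\|_s^2\le\delta\,\|\nabla u\|_2^2+C_\delta\,\|u\|_1^2\qquad\forall\,u\in H^1(\M)\,.
\end{equation}
In the two minimization problems on $\M$ considered below, the constraint bounds $\|u\|_1$. By \eqref{Ehrling}, minimizing sequences are bounded in $H^1$, so a subsequence converges in $L^s$ and the infimum is finite and attained.

\medskip
Assume for the moment that $q>1$. Let $\Hs u$ be the Hessian of $u$, and let $B^\circ=B-\frac gd\,\mathrm{tr}\,B$ be the traceless part of a symmetric tensor $B$. Following \cite{Flows,DELL},\footnote{In the arXiv version of \cite{DELL}, the exponent $q$ is denoted by $p$ in the formulas for $\theta$ and $\mathrm Q$, as it is in \cite{Flows}.} define
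\[
\theta=\frac{(d-1)^2(q-1)}{d(d+2)+q-1}\,,\qquad
\mathrm Qu=\Big(\Hs u-\frac{(d-1)(q-1)}{\theta\,(d+3-q)}\,\frac{\nabla u\otimes\nabla u}u\Big)^{\!\circ},
\]
\[
N[u]=(1-\theta)\int(\Delta u)^2+\frac{\theta\,d}{d-1}\int\Big[\|\mathrm Qu\|^2+\Ric(\nabla u,\nabla u)\Big]\,,\qquad
\Lambda_\star=\inf_u\frac{N[u]}{\|\nabla u\|_2^2}\,.
\]
If $d=1$, then $\theta=0$ and $N[u]=\int(\Delta u)^2$. The infimum is over smooth, nonconstant functions that do not vanish. A larger class could only lower $\Lambda_\star$ and weaken the results.

Let $t=\frac{q-1}{d+2}$, so that $\theta=\frac{(d-1)^2\,t}{d+t}$. To a smooth function $v>0$ we associate $w=v^{1-t}/(1-t)$, or $w=\log v$ if $t=1$. Then
\begin{equation}\label{Qw}
\nabla w=v^{-t}\,\nabla v\,,\qquad\mathrm Qw=\Big(\Hs w-\frac{(d-1)\,t}\theta\,T\Big)^{\!\circ}\quad\text{with}\quad T=v^{t-1}\,\nabla w\otimes\nabla w\,,
\end{equation}
where the formula for $\mathrm Qw$ concerns $d\ge2$. In the case $(d,q)=(2,5)$ we have $t=1$ and the original expression of $\mathrm Q$ is undefined. We then define $\Lambda_\star$ through \eqref{Qw}, as the infimum over nonconstant $v$.

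\begin{lem}\label{L}
Let $q\in(1,2)\cup(2,2^*)$. Every smooth function $v>0$ satisfies
\[
\int v^{1-q}\,\Delta v\;\dv\big(v^{dt}\,\nabla v\big)\ge\Lambda_\star\int v^{-2t}\,|\nabla v|^2\,.
\]
\end{lem}

\begin{proof}
Put $A=\Delta w$ and $G=\mathrm{tr}\,T=v^{-t-1}|\nabla v|^2$. Since $v^{-t}\Delta v=A+tG$ and $1-q+dt=-2t$, the left-hand side equals $\int(A+tG)\,(A+(d+1)\,tG)$. It suffices to show that this is at least $N[w]$.

Bochner's formula gives $\int\big[\|(\Hs w)^\circ\|^2+\Ric(\nabla w,\nabla w)\big]=\frac{d-1}d\int A^2$, and $\|T^\circ\|^2=\frac{d-1}d\,G^2$ because $T$ has rank at most one. Expanding $\|\mathrm Qw\|^2$ by \eqref{Qw}, we get
\[
N[w]\le\int\Big[A^2-2\,dt\,(\Hs w)^\circ\!:T^\circ+t\,(d+t)\,G^2\Big]\,.
\]
This is an equality if $d\ge2$, and it is obvious if $d=1$, where traceless parts vanish. Next, from $G=v^{t-1}|\nabla w|^2$,
\[
\dv(G\,\nabla w)=AG+2\,\Hs w:T+(t-1)\,G^2=\tfrac{d+2}d\,AG+2\,(\Hs w)^\circ\!:T^\circ+(t-1)\,G^2\,.
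\]
This function has zero integral. Adding $dt$ times that integral to the previous bound yields
\[
N[w]\le\int\big[A^2+(d+2)\,t\,AG+(d+1)\,t^2\,G^2\big]=\int(A+tG)\,\big(A+(d+1)\,tG\big)\,.\qedhere
\]
\end{proof}

Let $\Lambda$ be the largest constant such that
\begin{equation}\label{Interp}
\|\nabla u\|_2^2\ge\frac\Lambda{q-2}\,\Big[\kappa\,\|u\|_q^2-\|u\|_2^2\Big]\qquad\forall\,u\in H^1(\M)\,.
\end{equation}
By H\"older's inequality, the bracket divided by $q-2$ is nonnegative. So $\Lambda\ge0$, and \eqref{Interp} also holds with any smaller constant.

\begin{prop}\label{P1}
If $q\in(1,2)\cup(2,2^*)$, then $\Lambda_\star\le\Lambda\le\lambda_1(\M)$.
\end{prop}

\begin{proof}
For the upper bound, take $u=1+\eta\,\varphi$ with $-\Delta\varphi=\lambda_1(\M)\,\varphi$ and let $\eta\to0$. The bracket in \eqref{Interp} is then $(q-2)\,\eta^2\|\varphi\|_2^2+o(\eta^2)$.

For the lower bound we may assume that $\Lambda_\star>0$. Let $a=\Lambda_\star/(q-2)$ and $\eps>0$, and let $v$ minimize
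\[
J_\eps[u]=\|\nabla u\|_2^2+a\,\|u\|_2^2-2\,\eps\int u\qquad\text{under the constraint}\quad\|u\|_q=1\,.
\]
Replacing $v$ by $|v|$, we may take $v\ge0$. For some Lagrange multiplier $m\in\R$,
\begin{equation}\label{EL}
\Delta v=a\,v-\eps-m\,v^{q-1}\,.
\end{equation}
The right-hand side is a locally H\"older function of $v$ with subcritical growth, so $v\in C^2(\M)$ by elliptic regularity (see \cite[Appendix~B]{S}). A zero of $v$ would be a minimum point with $\Delta v=-\eps<0$, which is impossible. Thus $v$ is positive, and therefore smooth.

By \eqref{EL}, $v^{1-q}\Delta v=a\,v^{2-q}-\eps\,v^{1-q}-m$. We insert this in Lemma~\ref{L} and integrate by parts:
\[
\Lambda_\star\int v^{-2t}\,|\nabla v|^2\le-\int\nabla\big(a\,v^{2-q}-\eps\,v^{1-q}\big)\cdot v^{dt}\,\nabla v=\int\Big(\Lambda_\star-\frac{\eps\,(q-1)}v\Big)\,v^{-2t}\,|\nabla v|^2\,.
\]
Hence $\nabla v=0$, that is, $v=\vol^{-1/q}$. For any $u$ with $\|u\|_q=1$, letting $\eps\to0$ in $J_\eps[u]\ge J_\eps[v]$ gives $\|\nabla u\|_2^2+a\,\|u\|_2^2\ge a\,\kappa$. This is \eqref{Interp} with the constant $\Lambda_\star$.
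\end{proof}

We return to the whole range $q\in(0,2)\cup(2,2^*)$. For $\mu\ge0$, let
\[
\mathcal E_\mu[u]=\|\nabla u\|_2^2-\sigma\,\mu\,\|u\|_q^2\,,\qquad E(\mu)=\min\big\{\mathcal E_\mu[u]:\ u\in H^1(\M),\ \|u\|_2=1\big\}\,.
\]
Let $E_0(\mu)$ be the corresponding infimum on $\R^d$, over $H^1\cap L^q$ or, equivalently by density, over $C_c^\infty$. The dilation $u\mapsto u(R\,\cdot)$ multiplies the two ratios
\[
D[u]=\|\nabla u\|_2^2/\|u\|_2^2\,,\qquad S[u]=\|u\|_q^2/\|u\|_2^2
\]
by $R^2$ and $R^{\sigma d/p}=R^{2-2/r}$ respectively. Therefore
\[
E_0(\mu)=e\,\mu^r\quad\text{for }\mu>0\,,\qquad\text{where}\quad e=E_0(1)\,.
\]
If $q>2$, then $E_0(\mu)\ge-1$ means exactly that $\mu\le\mathsf K_{q,d}$, where
\[
\mathsf K_{q,d}=\inf_{u\in H^1(\R^d)\setminus\{0\}}\frac{\|\nabla u\|_2^2+\|u\|_2^2}{\|u\|_q^2}>0\,.
\]
So $e=-\,\mathsf K_{q,d}^{-r}$ in this case. If $q<2$, then $e>0$, as one sees by interpolating $L^2$ between $L^q$ and some $L^k$ with $2<k<2^*$, and using Sobolev's inequality.

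\begin{prop}\label{P2}
The function $E$ is concave, and $E(0)=0$. Moreover:
\begin{enumerate}
\item[\rm(i)] $E(\mu)\le-\,\sigma\,\mu/\kappa$. If $q>1$, equality holds if and only if $|q-2|\,\mu\le\kappa\,\Lambda$.
\item[\rm(ii)] $\mu^{-r}E(\mu)\to e$ as $\mu\to+\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
$E$ is an infimum of affine functions of $\mu$. A constant test function gives $E(0)=0$ and the bound in (i). The reverse bound is \eqref{Interp} with $\Lambda$ replaced by $|q-2|\,\mu/\kappa$. This proves (i).

For (ii), write $D_0$ and $S_0$ for the ratios computed with the Euclidean metric. Given $\phi\in C_c^\infty(\R^d)\setminus\{0\}$, let $u(x)=\phi(\mu^{r/2}x)$ in normal coordinates centred at some point. As $\mu\to+\infty$ the support of $u$ shrinks to that point, so
\[
\mu^{-r}E(\mu)\le\mu^{-r}\big(D[u]-\sigma\,\mu\,S[u]\big)\longrightarrow D_0[\phi]-\sigma\,S_0[\phi]\,.
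\]
Taking the infimum over $\phi$, we get $\limsup\mu^{-r}E(\mu)\le e$.

Now fix $c>1$. Cover $\M$ by finitely many normal charts $U_j$, so small that $D/D_0$ and $S/S_0$ lie in $[c^{-1},c]$ for all nonzero functions supported in $U_j$. For such functions,
\begin{equation}\label{Local}
D-\sigma\,\mu\,S\ge c^{-1}\big(D_0-\sigma\,c^{1+\sigma}\mu\,S_0\big)\ge e_c\,\mu^r\,,\qquad\text{where}\quad e_c=c^{(1+\sigma)\,r-1}\,e\,.
\end{equation}
Choose $\chi_j\in C_c^\infty(U_j)$ with $\sum_j\chi_j^2=1$, and let $C=\max\sum_j|\nabla\chi_j|^2$, which does not depend on $\mu$. For every $u\in H^1(\M)$,
\[
\sum_j|\nabla(\chi_ju)|^2=|\nabla u|^2+u^2\sum_j|\nabla\chi_j|^2\,,\qquad
\sigma\,\|u\|_q^2=\sigma\,\Big\|\sum_j(\chi_ju)^2\Big\|_{q/2}\le\sigma\sum_j\|\chi_ju\|_q^2\,.
\]
The inequality is Minkowski's if $q>2$, and its reverse form for nonnegative functions if $q<2$. With \eqref{Local}, we obtain
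\[
\mathcal E_\mu[u]\ge\sum_j\mathcal E_\mu[\chi_ju]-C\,\|u\|_2^2\ge\big(e_c\,\mu^r-C\big)\,\|u\|_2^2\,.
\]
Hence $\liminf\mu^{-r}E(\mu)\ge e_c$, and $e_c\to e$ as $c\to1$.
\end{proof}

\section{Optimal bounds for negative and positive potentials}\label{S3}

It remains to read Proposition~\ref{P2} in terms of potentials, by the duality used in \cite{LT,Sphere,DELL}. For $u\not\equiv0$ and $\mu>0$, H\"older's inequality gives
\begin{align*}
\mu\,\|u\|_q^2&=\max\Big\{\int V\,u^2:\ V\ge0,\ \|V\|_p=\mu\Big\}&&\text{if }q>2\,,\\
\mu\,\|u\|_q^2&=\inf\Big\{\int W\,u^2:\ W>0,\ \|W^{-1}\|_p^{-1}=\mu\Big\}&&\text{if }q<2\,.
\end{align*}
In both cases the extremal potential is $\mu\,(|u|/\|u\|_q)^{q-2}$. If $q<2$, it is infinite on $\{u=0\}$. To approach it by finite potentials, give $W$ finite values on that set with $\int_{\{u=0\}}W^{-p}$ arbitrarily small, and renormalize. Exchanging two infima, we find that
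\begin{equation}\label{Dual}
E(\mu)=\inf_{V\ge0,\ \|V\|_p=\mu}\lambda_1(-\Delta-V)\quad\text{if }q>2\,,\qquad
E(\mu)=\inf_{W>0,\ \|W^{-1}\|_p^{-1}=\mu}\lambda_1(-\Delta+W)\quad\text{if }q<2\,.
\end{equation}
The same formulas hold on $\R^d$ with $E_0(\mu)=e\,\mu^r$. They identify the constants in \eqref{Keller}:
\begin{equation}\label{Const}
\LT_{p-\frac d2,d}=|e|^{p-\frac d2}=\mathsf K_{q,d}^{-p}\quad\text{if }q>2\,,\qquad
\LT_{-(p+\frac d2),d}=e^{-(p+\frac d2)}\quad\text{if }q<2\,.
\end{equation}

We first consider $q>2$ and set $\alpha=-E$.

\begin{thm}\label{T1}
Let $d\ge1$, $p>\max\{1,d/2\}$ and $q=\frac{2p}{p-1}$. The function $\alpha$ is a convex increasing bijection of $[0,+\infty)$, and every nonnegative $V\in L^p(\M)$ satisfies
\begin{equation}\label{Main}
|\lambda_1(-\Delta-V)|\le\alpha\big(\|V\|_p\big)\,.
\end{equation}
For each $\mu>0$, equality holds for some $V\ge0$ with $\|V\|_p=\mu$. If $\mu\le\frac{\kappa\,\Lambda}{q-2}$, and in particular if $\mu\le\frac{\kappa\,\Lambda_\star}{q-2}$, then $\alpha(\mu)=\mu/\kappa$ and the constant potential is optimal. If $\mu>\frac{\kappa\,\Lambda}{q-2}$, then $\alpha(\mu)>\mu/\kappa$. Finally,
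\[
\alpha(\mu)^{p-\frac d2}=\LT_{p-\frac d2,d}\,\mu^p\,(1+o(1))\qquad\text{as}\quad\mu\to+\infty\,.
\]
\end{thm}

\begin{proof}
Since $\alpha$ is finite and convex, with $\alpha(0)=0$ and $\alpha(\mu)\ge\mu/\kappa$, it is an increasing bijection. A constant test function shows that $\lambda_1(-\Delta-V)\le0$, so \eqref{Main} follows from \eqref{Dual}. If $u$ is a minimizer for $E(\mu)$, then $V=\mu\,(|u|/\|u\|_q)^{q-2}$ gives equality. The constant potential of norm $\mu$ is $\mu/\kappa$. The remaining assertions are Propositions~\ref{P1} and~\ref{P2}, together with \eqref{Const}.
\end{proof}

The function $\alpha$ is the one of \cite{DELL}, where it is introduced as an inverse function. Indeed, the inequality $\|\nabla u\|_2^2+b\,\|u\|_2^2\ge\mu\,\|u\|_q^2$ holds on $H^1(\M)$ if and only if $\alpha(\mu)\le b$. For $b>0$, its best constant is thus $\alpha^{-1}(b)$, which is concave, increasing, and equivalent to $\mathsf K_{q,d}\,b^{1-d/(2p)}$ as $b\to+\infty$. The hypothesis $\Lambda_\star>0$ of \cite{DELL} is not needed in Theorem~\ref{T1}. Its only role is to make the interval $\big(0,\frac{\kappa\,\Lambda_\star}{q-2}\big]$ nonempty.

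\medskip
For $q<2$ we set $\nu=E$.

\begin{thm}\label{T2}
Let $d\ge1$, $p>0$ and $q=\frac{2p}{p+1}$. The function $\nu$ is concave and increasing, and every positive potential $W$ satisfies the optimal bound\footnote{The arXiv version of \cite{DELL} prints the exponent $1/p$ in the definition of $\beta$. Constant potentials show that $-1/p$ is meant, as in \cite{Sphere}.}
\[
\lambda_1(-\Delta+W)\ge\nu(\beta)\,,\qquad\beta=\Big(\int W^{-p}\Big)^{-1/p}\,.
\]
If $p>1$, then $\nu(\beta)=\beta/\kappa$ exactly when $\beta\le\frac{p+1}2\,\kappa\,\Lambda$, and $\Lambda\ge\Lambda_\star$. For all $p>0$,
\[
\nu(\beta)^{-(p+\frac d2)}=\LT_{-(p+\frac d2),d}\,\beta^{-p}\,(1+o(1))\qquad\text{as}\quad\beta\to+\infty\,.
\]
\end{thm}

\begin{proof}
The bound and its optimality are \eqref{Dual}; the case $\beta=0$ is trivial. The asymptotic formula follows from Proposition~\ref{P2}\,(ii) and \eqref{Const}. In particular the concave function $\nu$ tends to $+\infty$, so it is increasing. Finally, $p>1$ means $q>1$, and $\frac1{2-q}=\frac{p+1}2$, so Propositions~\ref{P1} and~\ref{P2}\,(i) give the remaining statement.
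\end{proof}

The note \cite{DELL} also quotes from \cite{Flows} a uniqueness theorem for positive solutions, the critical case of \eqref{Interp}, and the strict inequality $\Lambda>\Lambda_\star$ when $\Lambda_\star<\lambda_1(\M)$. These are not part of the two spectral theorems, and we have neither used nor reproved them.

\end{document}
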